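\documentclass[aps,pre,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\vf}{v_{\mathrm F}}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title{Exact sum rules and supersonic overshoot of the drag force in the one-dimensional Bose gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The drag force on a weak point impurity measures how far the one-dimensional Bose gas is from being superfluid. At general coupling and velocity it has been accessible only through interpolation or numerics. We derive three sum rules for this force that are exact at any repulsion. They relate velocity moments of the force to the pair correlation at contact, the energy, and other quantities known from the Bethe ansatz. We also obtain the leading correction to the supersonic force in closed form, both at weak coupling and for fast impurities at strong coupling. Both corrections are positive. Combined with the known equation of state, the sum rules show that the force overshoots its high-velocity limit at every finite coupling.
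\end{abstract}

\maketitle

\section{Introduction}

The Landau critical velocity of a one-dimensional (1D) Bose gas vanishes in the thermodynamic limit, yet the friction on a slow obstacle can be extremely small. The drag force on a weak and heavy impurity is therefore a more informative quantity. For the Lieb-Liniger model \cite{LL}, Astrakharchik and Pitaevskii \cite{AP} found that it grows as $v^{2K-1}$ at small velocity $v$, where $K$ is the Luttinger parameter. Cherny, Caux, and Brand \cite{CCB09,CCB12} obtained the whole curve from an interpolation formula for the dynamic structure factor (DSF) and from numerical Bethe-ansatz data. They also gave analytic expressions in the Bogoliubov regime, in the Tonks-Girardeau (TG) regime, and to first order in the inverse coupling. In all three, the force equals its high-velocity limit for every $v$ above the speed of sound $c$.

The prefactor of the small-velocity law is known exactly \cite{Shashi}. Thermal effects on the drag have been studied at strong coupling \cite{Lang}, and fluctuations in subcritical flow at weak coupling \cite{Sykes}. The DSF has been found to second order in the inverse coupling \cite{GE}, and exactly for the related model of hard rods \cite{GP}. Impurity motion in a strongly repulsive gas has recently been measured \cite{Horvath}. To our knowledge, however, the only exact results for the force on a point impurity at general coupling concern the limits $v\to0$ and $v\to\infty$.

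The closest earlier result is the sum rule of Ref.~\cite{CCB15}. It states that the dissipated power, integrated over velocity, is proportional to $\int_0^\infty\d q\,q|\widetilde V(q)|^2$, where $\widetilde V$ is the Fourier transform of the obstacle potential. This integral does not depend on the interactions, and it diverges for a point impurity. Here we show that subtracting the high-velocity limit of the force leaves finite moments, which do depend on the interactions and can be calculated exactly. One consequence is that the constant supersonic force is a property of the limiting regimes only.

The sum rules are stated in Sec.~\ref{sec:model} and derived in Sec.~\ref{sec:deriv}. Section~\ref{sec:regimes} gives the supersonic force at weak and strong coupling, and these results provide independent tests of the sum rules. The overshoot at general coupling is the subject of Sec.~\ref{sec:over}. Longer calculations are collected in the appendices.

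\section{The model and the sum rules}
\label{sec:model}

{\em Model} -- We put $\hbar=m=1$ and consider $N$ bosons on a ring of length $L$ with the Hamiltonian
\begin{equation}
H=-\frac12\sum_i\partial_i^2+g\sum_{i<j}\delta(x_i-x_j).
\end{equation}
The gas is taken in its ground state in the thermodynamic limit. We use the notations $n=N/L$, $\gamma=g/n$, $\vf=\pi n$, and $K=\vf/c$. The Bethe rapidities $\lambda_j$ define two functions of $\gamma$,
\begin{equation}
\sum_j\lambda_j^2=2E=Nn^2e,\qquad \sum_j\lambda_j^4=Nn^4e_4.
\end{equation}
The pressure is $P=n^3(e-\gamma e'/2)$. The normalized two- and three-body correlations at contact are $g_2=e'$ \cite{GS} and \cite{CSZ}
\begin{equation}
g_3=\frac{3e_4'-4e-6ee'}{2\gamma}+\frac{9e^2-5e_4}{\gamma^2}+\Big(1+\frac\gamma2\Big)e'.
\label{g3}
\end{equation}
At fixed $g$, the two moments obey the exact relation \cite{R23}
\begin{equation}
\partial_n^2(n^5e_4)=6n^2e\,\partial_n^2(n^3e).
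\label{e4}
\end{equation}

{\em Drag force} -- In linear response, the potential $g_{\mathrm i}\delta(x-vt)$ experiences the force $2g_{\mathrm i}^2nf(v)$, where \cite{AP,CCB12}
\begin{equation}
f(v)=\frac1{2N}\int_0^\infty\d q\,q\,S(q,qv).
\label{f}
\end{equation}
Here $S(q,\omega)=\sum_l|\langle l|\rho_q|0\rangle|^2\delta(\omega-E_l+E_0)$ is the DSF and $\rho_q=\sum_j\exp(iqx_j)$. One has $f\geqslant0$, and $f\to1$ as $v\to\infty$. We need the standard frequency moments $m_l=N^{-1}\int\d\omega\,\omega^lS$ \cite{PS,Puff}:
\begin{equation}
m_0=S(q),\quad m_1=\frac{q^2}2,\quad m_3=\frac{q^4}2\Big(\frac{q^2}4+c_\infty^2\Big),
\label{ml}
\end{equation}
with the static structure factor $S(q)$ and $c_\infty^2=n^2(3e-2\gamma e')$.

{\em Sum rules} -- Let
\begin{equation}
M_j=\int_0^\infty\d v\,v^j\,[1-f(v)].
\end{equation}
Our main result is that, for all $0<\gamma<\infty$,
\begin{align}
M_0={}&\frac{\vf}2(1-g_2),\label{M0}\\
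M_1={}&\frac EN=\frac{n^2}2e,\label{M1}\\
M_3={}&\frac{n^4}4\Big[e_4-\frac{4\gamma}3\Big(e-\frac{\gamma e'}2\Big)-\frac{\gamma^2}3g_3\nonumber\\
&\qquad+\Big(\ln2-\frac12\Big)\gamma^3g_2\Big].\label{M3}
\end{align}
The integrals are defined with the smooth high-velocity cutoffs introduced below. They coincide with ordinary integrals if these converge absolutely or if $1-f$ has a fixed sign.

For the TG gas, $f=\min(v/\vf,1)$ gives $M_0=\vf/2$ and $M_1=\vf^2/6$, as required. The limit $\gamma\to\infty$ of $M_3$ is singular, for a reason explained in Sec.~\ref{sec:strong}.

\section{Derivation of the sum rules}
\label{sec:deriv}

\subsection{The zeroth moment}

Take the cutoff $\eta(v)=(1+v^2/u^2)^{-2}$. Let $\langle\cdots\rangle_q$ denote the average over $v=\omega/q$ with the weight $S(q,\omega)/[NS(q)]$. Equation (\ref{f}) gives
\begin{align}
\int_0^\infty\!\d v\,(1-f)\eta={}&\frac12\int_0^\infty\!\d q\,[1-S(q)]\,\eta(q/2)\nonumber\\
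&+\frac12\int_0^\infty\!\d q\,S(q)\big[\eta(q/2)-\langle\eta\rangle_q\big].
\label{split}
\end{align}
The pair correlation has only a cusp at contact, so $S(q)=1+O(q^{-2})$ at large $q$. Equation (\ref{ml}) and the inequality $m_2^2\leqslant m_1m_3$ then imply
\[
\langle v-q/2\rangle_q=O(1/q),\qquad\langle(v-q/2)^2\rangle_q=O(1).
\]
By Taylor's formula, the last integrand in Eq.~(\ref{split}) is $O[1/(u^2+q^2)]$ at large $q$. It is also bounded and tends to zero at each fixed $q$. Its integral therefore vanishes as $u\to\infty$. Fourier inversion gives $\int_0^\infty\d q\,[1-S(q)]=\pi n(1-g_2)$, and Eq.~(\ref{M0}) follows.

\subsection{The odd moments and local operators}

Let $\chi(q,\omega)$ be the retarded density response, with $\mathrm{Im}\,\chi=\pi S$ at $\omega>0$ in the ground state. For a complex velocity $V$ in the upper half-plane, define
\begin{equation}
G(V)=-\frac14\int_0^\infty\d q\,q\,\partial_V\chi(q,qV).
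\label{G}
\end{equation}
The spectral representation of $\chi$ and Eq.~(\ref{f}) yield
\begin{align}
\frac{G(V)}N&=\frac1V+\int_0^\infty\d v\,\frac{2vV\,[1-f(v)]}{(V^2-v^2)^2}\nonumber\\
&=\frac1V+\frac{2M_1}{V^3}+\frac{4M_3}{V^5}+\cdots.
\label{Gexp}
\end{align}
This expansion at $V=iu$, $u\to\infty$, specifies the cutoffs in $M_1$ and $M_3$.

Definition (\ref{G}) applies to any uniform stationary state. A free particle of momentum $p$ has
\begin{equation}
\chi_p=\frac1{q^2/4-(V-p)^2},\qquad G=\frac1{V-p}.
\label{free}
\end{equation}
It is therefore natural to study the difference
\begin{equation}
\Delta(V)=G(V)-\sum_j\frac1{V-\lambda_j}.
\end{equation}
It vanishes for $N=1$ and for $g=0$. A Galilean boost by $v_0$ turns it into $\Delta(V-v_0)$.

At large $u$, the frequency $\omega=iqu$ in Eq.~(\ref{G}) is large and imaginary, and $\chi$ is given by the operator product expansion \cite{BP,ST,SN}. This is a sum of expectation values of local operators with state-independent coefficients. Its use for deriving sum rules of cold gases goes back to Ref.~\cite{GR}. We say that an integrated operator, together with its explicit powers of $g$, has dimension $j$ if it scales as (velocity)$^j$. After integration over $q$, such an operator multiplies $V^{-j-1}$ in $G$.

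The lower end of the $q$ integral needs attention. In a gas at rest, conservation of particle number and momentum makes $\chi+Nq^2/\omega^2$ proportional to $q^4$ at fixed $\omega$. A term of dimension $j$ thus behaves as $q^4/\omega^{3+j/2}$ for $q^2\ll|\omega|$, and its integral converges at $q=0$ if $j<6$. The terms with $j\geqslant6$, and the interval $q=O(1/u)$ where the frequency is not large, contribute at most $O(u^{-7}\ln u)$ to $G$.

The sums $\sum_l\lambda_l^j$ are also integrals of local densities \cite{DK}. Hence
\begin{equation}
\Delta(V)=\sum_{j\leqslant4}\frac{\langle O_j\rangle}{V^{j+1}}+o(V^{-5}),
\end{equation}
where $O_j$ is an integrated local operator of dimension $j$, polynomial in $g$. In particular, the same $O_j$ apply for either sign of $g$.

Two facts restrict these operators. First, the boost property makes the lowest nonzero $O_j$ Galilean invariant. Second, a connected $l$-body term contains at least $l-1$ interaction vertices and $l-1$ delta functions, so that $2(l-1)\leqslant j$. Put
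\[
C=\Big\langle\sum_{i<j}\delta(x_i-x_j)\Big\rangle=\frac{Nng_2}2,\qquad C_3=Nn^2g_3.
\]
Total space and time derivatives have zero average, and a single relative derivative at contact reduces to $g/2$ by the cusp condition. The only invariants are then $gC$ for $j=2$ and $g^2C$ for $j=3$. For $j=4$ they are $g^3C$, $g^2C_3$, and $g$ times the two-body contact operator with two relative derivatives.

The last operator can be traded for the pressure by Zamolodchikov's factorization argument \cite{Z}. Let $\rho$, $J$, and $T$ be the density, current, and momentum flux. The conservation laws and stationarity give
\[
\partial_r\big\langle\rho(r)T(0)-J(r)J(0)\big\rangle=0.
\]
Averaging over $r$ shows that this correlator equals $nP$ in a state of zero momentum. Its limit $r\to0^+$ is a Galilean-invariant local operator of the required dimension, whose integral has the value $NP$. For two free particles with momenta $\pm k$ this value is $4k^2/L$, so the two-derivative operator enters it with a nonzero coefficient.

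Thus, once $O_2$ and $O_3$ are shown to vanish, we have
\begin{equation}
\langle O_4\rangle=\beta_1gNP+\beta_2g^2C_3+\beta_3g^3C.
\label{O4}
\end{equation}

\subsection{The coefficients}

The coefficients do not depend on the state, and three solvable states fix all of them.

{\em Bound pair} -- For $g=-2b<0$, two bosons form a bound state with rapidities $\pm ib$. It has $C=b$ and $P=C_3=0$. Appendix~\ref{app:dimer} shows that its drag force is
\begin{equation}
f(v)=\begin{cases}4b^4/(v^2+b^2)^2,&0<v<b,\\1,&v>b.\end{cases}
\label{dimer}
\end{equation}
Therefore $M_1=-b^2/2$ and $M_3=(5/4-2\ln2)b^4$, and Eq.~(\ref{Gexp}) gives
\[
\Delta=8(1-2\ln2)\,b^4/V^5+\cdots.
\]
There is no $V^{-3}$ term, so $O_2=0$. Then $O_3$ is invariant, and it vanishes because there is no $V^{-4}$ term. Finally, $g^3C=-8b^4$ yields $\beta_3=2\ln2-1$.

{\em Scattering pair} -- Take two bosons with momenta $\pm k$ and work to first order in $g$. The direct and exchange terms give $\delta\chi=-(4g/L)\chi_k\chi_{-k}$. With Eq.~(\ref{free}), we find
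\begin{align*}
\delta G&=-\frac gL\,\partial_V\Big[\frac1{Vk}\ln\frac{V+k}{V-k}\Big]\\
&=\frac gL\Big(\frac4{V^3}+\frac{8k^2}{3V^5}+\cdots\Big).
\end{align*}
The rapidities are $\pm[k+g/(kL)]$, so $\sum_j(V-\lambda_j)^{-1}$ changes by $(g/L)(4/V^3+8k^2/V^5+\cdots)$. This confirms $O_2=0$ and gives $\langle O_4\rangle=-16gk^2/(3L)$. Since $NP=4k^2/L$, we obtain $\beta_1=-4/3$.

{\em Mean-field gas} -- Let $g\to0$ at fixed $gn=c^2$. Then $f=\Theta(v-c)$ \cite{AP} and $G=NV/(V^2-c^2)$. The rapidities follow a semicircle law on $[-2c,2c]$ \cite{Gaudin}, with second and fourth moments $c^2$ and $2c^4$. Hence $\langle O_4\rangle=-Nc^4$. In this limit $gP=c^4/2$, $g^2C_3=Nc^4$, and $g^3C/N\to0$. It follows that $\beta_1/2+\beta_2=-1$, or $\beta_2=-1/3$.

The identity $O_2=0$ is the sum rule (\ref{M1}), and Eq.~(\ref{O4}) with these coefficients is the sum rule (\ref{M3}).

\section{The supersonic force beyond the limiting regimes}
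\label{sec:regimes}

\subsection{The quantum correction in the Bogoliubov regime}

For $K\gg1$ and fixed $\xi=v/c>1$, we show that
\begin{equation}
f(v)=1+\frac{h(\xi)}K+o\Big(\frac1K\Big),
\label{weak}
\end{equation}
where
\begin{equation}
h(\xi)=\int_{y_0}^1\frac{y^2(1-y)\,\d y}{(\xi^2-y^2)\sqrt{(1+y)[2y^2-\xi^2(1-y)]}}
\label{h}
\end{equation}
and $y_0=(\xi\sqrt{\xi^2+8}-\xi^2)/4$. The function $h$ is manifestly positive. Its limiting forms are
\[
h(1^+)=\frac76-\frac{5\pi}{9\sqrt3}\simeq0.159,\qquad h(\xi\gg1)\simeq\frac8{3\xi^6}.
\]

We use units with $c=1$, so that $\pi n=K$. Put $w=\omega^2/q^2$ and $\mu(w)=S(q,\omega)/N$. By Eq.~(\ref{ml}), $\mu$ is a probability density in $w$ with mean $z=q^2/4+c_\infty^2$. Equation (\ref{f}) becomes $f=\int\d z\,\mu(v^2)$. The norm and the mean of $\mu$ give the identity
\begin{align}
\mu(w)={}&\delta(z-w)+\int\d w'\mu(w')\big[\delta(w'-w)\nonumber\\
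&-\delta(z-w)+(w'-z)\partial_w\delta(z-w)\big].
\label{taylor}
\end{align}
The first term gives $f=1$. The bracket is of second order in $w'-z$, so the shift and the residue of the one-phonon peak do not enter at order $1/K$. Only the two-phonon continuum is needed, and only at tree level.

The tree amplitude can be read off from the two-soliton solution of the Gross-Pitaevskii equation \cite{ZS},
\begin{gather*}
\rho/n=1-\partial_x^2\ln(1+\zeta_1+\zeta_2+A\zeta_1\zeta_2),\\
\zeta_j\propto\exp[2\sin\phi_j(x-t\cos\phi_j)],\\
A=\sin^2\frac{\phi_1-\phi_2}2\Big/\sin^2\frac{\phi_1+\phi_2}2.
\end{gather*}
For $\phi_j=i\theta_j$ or $\pi+i\theta_j$ with $\theta_j>0$, the function $\zeta_j$ is a right- or left-moving phonon. It has $|q_j|=2\sinh\theta_j$, $\omega_j=\sinh2\theta_j$, and $S(q_j)=\tanh\theta_j$.

Expand $\rho/n$ in powers of $\zeta_j$. The ratio of the $\zeta_1\zeta_2$ term to the product of the two linear terms has modulus $2(y\pm1)/|q_1q_2|$, where $y=\cosh(\theta_1-\theta_2)$. The upper sign refers to phonons moving in the same direction, and the lower sign to opposite directions. For $\theta_1>\theta_2$, we thus have
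\begin{align*}
\frac{S\,\d q\,\d\omega}N&=\frac{4(y\pm1)^2}{q_1^2q_2^2}S(q_1)S(q_2)\frac{\d q_1\d q_2}{2\pi n}\\
&=\frac{(y\pm1)^2\,\d\theta_1\d\theta_2}{2K\sinh\theta_1\sinh\theta_2}.
\end{align*}

Now put $k=q/2=\sinh\theta_1\pm\sinh\theta_2$ and $p=\sqrt{y^2-1}$. The two-phonon state has $w'=(\omega_1+\omega_2)^2/q^2$, and
\begin{gather*}
k^2-p^2=2(y\pm1)\sinh\theta_1\sinh\theta_2,\\
\d p\,\d k=(y\pm1)\sqrt{w'}\,\d\theta_1\d\theta_2.
\end{gather*}
Since $\mu\,\d w'\d z=\sqrt{w'}\,S\,\d q\,\d\omega/N$, the two branches take the form
\begin{gather}
\mu\,\d w'\d z=\frac{(y\pm1)^2}{K(k^2-p^2)}\,\d p\,\d k,\qquad0<p<k,\nonumber\\
w'=y^2+\alpha_\pm(k^2-p^2),\qquad\alpha_\pm=\frac{y^2}{(y\pm1)^2}.
\label{measure}
\end{gather}
Substitution into Eq.~(\ref{taylor}) gives Eq.~(\ref{h}); the integration is done in App.~\ref{app:loop}.

This result tests the sum rules. The energy has the expansion \cite{TW}
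\[
e=\gamma-\frac{4\gamma^{3/2}}{3\pi}+\Big(\frac16-\frac1{\pi^2}\Big)\gamma^2+\cdots.
\]
With Eqs.~(\ref{g3}) and (\ref{e4}), it gives $c^2\simeq gn[1-1/(2K)]$, $e_4\simeq\gamma^2[2-88/(15K)]$, and $g_3\simeq1-6/K$. The sum rules then fix the middle column of the table below. The last column is calculated from Eq.~(\ref{h}) in App.~\ref{app:loop}.
\begin{center}
\begin{tabular}{c|c|c}
$j$&$K\int\d v\,v^j[f-\Theta(v-1)]$&$\int_1^\infty\d\xi\,\xi^jh$\\\hline
0&$\pi^2/6-5/4$&$\pi^2/18-1/2$\\
1&$5/12$&$7/6-\pi^2/9$\\
3&$109/180$&$61/45-\pi^2/9$
\end{tabular}
\end{center}
Expansion (\ref{weak}) omits a layer around $v=c$ that shrinks as $K\to\infty$. The two columns must therefore differ by the same number in every row. They do, and the number is $\pi^2/9-3/4$. This gives two independent checks. It also shows that the rounding of the Bogoliubov step adds the net area $(\pi^2/9-3/4)c/K$ under the curve $f(v)$.

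\subsection{Fast impurities near the Tonks-Girardeau regime}
\label{sec:strong}

For $\gamma\gg1$ and fixed $\nu=2v/g$, the result is
\begin{equation}
f(v)-1\simeq\frac{16\pi^2}{3\gamma^3}\,\frac1{(1+\nu^2)^2}\Big(1-\frac\nu{\sqrt{1+\nu^2}}\Big).
\label{strong}
\end{equation}

The transferred momenta are now of order $g\gg n$. The one-body terms of the operator product expansion give $f=1$, and the leading correction is the term proportional to $C$, kept to all orders in $g$. This term was studied in Ref.~\cite{SN}. We derive it here because its poles are needed as well.

A close pair has the relative wave function $\varphi=1+a|r|$ with $a=g/2$, and its energy is negligible. In center-of-mass and relative coordinates, $H=-\partial_X^2/4-\partial_r^2+g\delta(r)$ and $\rho_q=2\exp(iqX)\cos(qr/2)$. With $\varepsilon=q^2/2$, one finds
\begin{align*}
(H-\varepsilon)\rho_q\varphi&=gq\exp(iqX)\sin(q|r|/2),\\
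(H-\varepsilon)^2\rho_q\varphi&=-gq^2\exp(iqX)\,\delta(r).
\end{align*}
We expand $(H-\omega)^{-1}$ through third order in $H-\varepsilon$ and keep the exact remainder. The non-oscillating parts of the integrals over $r$ belong to the one-body terms. The oscillating parts of the moments of $H-\varepsilon$ of orders $0,1,2,3$ are $-4g/q^2$, $2g$, $0$, and $0$. The resolvent at $r=r'=0$ equals $1/(2\kappa+g)$, where $\kappa=\sqrt{q^2/4-\omega}$. The contact part of $\chi$ that is resonant at $\omega>0$ is therefore
\[
C\bigg[-\frac{4g}{q^2(\varepsilon-\omega)}-\frac{2g}{(\varepsilon-\omega)^2}+\frac{g^2q^4}{(\varepsilon-\omega)^4(2\kappa+g)}\bigg].
\]

The first two terms contribute $\mp gC/(Nv^2)$ to $f$ and cancel. In the third, put $x=q/2-v$ and $s^2=v^2+a^2$:
\[
f-1=\frac{g^2C}{\pi N}\,\mathrm{Im}\int_{-v}^{v}\d x\,\frac{(v+x)\big(a+i\sqrt{v^2-x^2}\big)}{(x-i0)^4(s^2-x^2)}.
\]
The pole contributes $\pi a/s^4$ to the imaginary part, and the finite-part integral of the square-root term contributes $-\pi av/s^5$. Since $g^2C/N\to2\pi^2n^3/3$ as $\gamma\to\infty$, we arrive at Eq.~(\ref{strong}).

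The correction (\ref{strong}) is small but extends to $v\sim g$. It adds $-2\vf^2/(9\gamma)$ to $M_1$. At $v<c$, the first-order result of Ref.~\cite{CCB12} is $f=(v/c)[1+8\gamma^{-1}\ln(v/c)]$ with $c=\vf(1-4/\gamma)$, which contributes $(\vf^2/6)[1-8/(3\gamma)]$. The sum is $(\vf^2/6)(1-4/\gamma)$. This is the energy per particle, as Eq.~(\ref{M1}) requires.

The third moment is dominated by Eq.~(\ref{strong}), which gives
\[
M_3\simeq-\frac{\pi^2}3\Big(\frac56-\ln2\Big)\gamma n^4.
\]
This agrees with Eq.~(\ref{M3}) and confirms, for repulsive bosons, the coefficient obtained from the bound pair.

\section{Consequence of the sum rules: overshoot}
\label{sec:over}

Suppose that $f\leqslant1$ at all velocities, so that $0\leqslant1-f\leqslant1$. Among such functions with a given area, a step has the smallest first moment. Applying this fact in the variables $v$ and $v^2$ gives
\begin{equation}
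2M_1\geqslant M_0^2,\qquad M_3\geqslant M_1^2.
\label{markov}
\end{equation}
If either inequality fails, the force exceeds its high-velocity limit at some velocity and is not monotonic.

Appendix~\ref{app:ineq} proves that
\begin{equation}
e_4\leqslant2e^2,\qquad\gamma e'\leqslant\frac{4e}{\gamma+2}.
\label{ineq}
\end{equation}
The first bound, together with $g_3\geqslant0$, gives $4(M_3-M_1^2)\leqslant n^4\gamma^2B$, where
\begin{equation}
B=\frac{e^2}{\gamma^2}-\frac{4e}{3\gamma}+e'\Big[\frac23+\Big(\ln2-\frac12\Big)\gamma\Big].
\end{equation}
The second bound then yields
\begin{equation}
B\leqslant\frac e\gamma\Big[\frac e\gamma-\Big(\frac{10}3-4\ln2\Big)\frac\gamma{\gamma+2}\Big].
\label{Bbound}
\end{equation}
The bracket decreases with $\gamma$ because $e$ is concave. Since $e<\pi^2/3$, it is negative for all $\gamma\geqslant7.5$.

At smaller coupling we insert the known series \cite{MR,R19}
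\begin{align*}
e/\gamma={}&1-0.424413\gamma^{1/2}+0.065345\gamma-0.001588\gamma^{3/2}\\
&-0.000168\gamma^2-0.000021\gamma^{5/2}-\cdots.
\end{align*}
At $\gamma=5$ the two terms in the bracket of Eq.~(\ref{Bbound}) are $0.35$ and $0.40$. Hence $B<0$ for all $\gamma\geqslant5$.

For $1\leqslant\gamma\leqslant5$, the first five terms of the series give
\begin{align*}
B\simeq{}&0.33333-0.70736\gamma^{1/2}+0.50397\gamma-0.18213\gamma^{3/2}\\
&+0.03041\gamma^2-0.00083\gamma^{5/2}-0.00012\gamma^3.
\end{align*}
This is a convex function of $\sqrt\gamma$ on the interval, with end values $-0.02$ and $-0.07$, so it is negative throughout. The next term of the series lowers it by less than $0.01$.

For $\gamma\leqslant1$, the first inequality in Eq.~(\ref{markov}) fails:
\[
\frac{M_0^2-2M_1}{n^2\gamma^{3/2}}=0.0138-0.0107\gamma^{1/2}+0.0006\gamma+\cdots>0.
\]
The leading coefficient is exactly $(10-\pi^2)/(3\pi)$.

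The three ranges cover all finite couplings. For $\gamma\geqslant7.5$ and for sufficiently small $\gamma$, the overshoot follows analytically from the sum rules. In between, the signs have been evaluated from the truncated series, for which we have not proved a remainder bound.

\section{Conclusion}

Three velocity moments of the drag force on a point impurity are fixed exactly by equilibrium properties of the 1D Bose gas. They can be used to test any approximate or numerical DSF. Conversely, the drag curve determines both $g_2$ and the energy per particle. There is no conflict with the interaction-independent sum rule of Ref.~\cite{CCB15}, because the limit of zero impurity range does not commute with the integration over velocity.

At finite coupling, the force rises above the value for free particles before it settles there. At weak coupling the relative excess is about $0.159/K$ just above the sonic layer, and it decays as $v^{-6}$. At strong coupling an excess of order $\gamma^{-3}$ persists up to velocities of order $\gamma\vf$.

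The derivations use the operator product expansion and perturbation theory in their standard physical form, and they are confined to linear response in the impurity strength. The sum rules constrain the full curve $f(v)$ at intermediate coupling but do not determine it. That problem remains open.

\appendix

\section{The drag force for a bound pair}
\label{app:dimer}

The bound state is $\varphi_b=\sqrt b\,\exp(-b|r|)$, with energy $-b^2$. The even continuum states are
\[
\varphi_k=\frac{k\cos kr-b\sin k|r|}{\sqrt{k^2+b^2}},
\]
with energy $k^2$ and measure $\d k/\pi$ for $k>0$. Put $\ell=q/2$. The matrix elements are
\begin{align*}
\langle\varphi_b|\cos\ell r|\varphi_b\rangle&=\frac{4b^2}{4b^2+\ell^2},\\
\langle\varphi_k|\cos\ell r|\varphi_b\rangle&=\frac{4b^{3/2}\ell^2k\,(k^2+b^2)^{-1/2}}{(b^2+k^2+\ell^2)^2-4k^2\ell^2}.
\end{align*}
Elastic recoil has $\omega=\ell^2$, that is, $\ell=2v$. It contributes $4b^4/(v^2+b^2)^2$ to Eq.~(\ref{f}).

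Breakup requires $\ell^2+k^2+b^2=2\ell v$. For $v>b$ this is the semicircle $\ell=v+R\cos\vartheta$, $k=R\sin\vartheta$, with $R^2=v^2-b^2$. It contributes
\[
\frac{2vb^3}\pi\int_0^\pi\frac{k^2\,\d\vartheta}{(k^2+b^2)(v^2-k^2)^2}.
\]
The averages over $\vartheta$ of $1/(k^2+b^2)$ and $1/(v^2-k^2)$ both equal $1/(vb)$. The average of $1/(v^2-k^2)^2$ is $(v^2+b^2)/(2v^3b^3)$. By partial fractions, the breakup contribution is $1-4b^4/(v^2+b^2)^2$. Adding the elastic part gives Eq.~(\ref{dimer}).

\section{The two-phonon integral}
\label{app:loop}

\subsection{Reduction to a single integral}

Let $w=v^2>1$, $k_0^2=w-1$, and $D=w-y^2$. In the bracket of Eq.~(\ref{taylor}) we may set $z=1+k^2$, so that $w'-z=(\alpha_\pm-1)(k^2-p^2)$. Since $\sum_\pm(y\pm1)^2(\alpha_\pm-1)=-2$, the last term of the bracket is proportional to
\[
\partial_w\int_0^\infty\d k\,k\,\delta(1+k^2-w)=0.
\]
In the other two terms we impose $k^2-p^2>\epsilon$, with $\epsilon\to0$, and integrate Eq.~(\ref{measure}) over $k$:
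\begin{align}
K(f-1)={}&\sum_\pm\int_{D>\alpha_\pm\epsilon}\frac{(y\pm1)^2\,\d p}{2D\sqrt{p^2+D/\alpha_\pm}}\nonumber\\
&-\int_{D>\epsilon}\frac{(y^2+1)\,\d p}{Dk_0}.
\label{twoint}
\end{align}
The last integral equals $\Lambda-1$, where
\[
\Lambda=\frac{w+1}{2k_0^2}\ln\frac{4k_0^2}\epsilon.
\]
In the sum we use $y$ as the variable and replace $y$ by $-y$ for the lower sign. The sum then equals $I/2$, with
\begin{gather*}
I=\int_1^{v-\delta_+}\Omega-\int_{-v+\delta_-}^{-1}\Omega,\qquad\delta_\pm=\frac{v\epsilon}{2(v\pm1)^2},\\
\Omega=\frac{y^2(1+y)}{w-y^2}\frac{\d y}Y,\qquad Y^2=(y-1)[w(1+y)-2y^2],
\end{gather*}
and $Y>0$. In this notation, Eq.~(\ref{h}) reads $h=\int_{-1}^{-y_0}\Omega$.

The elliptic integrals can be combined by Abel's method. The line
\[
Y=\frac{w-1}2+\sigma\Big(y-\frac{w+1}2\Big)
\]
meets the cubic curve at $y=(w+1)/2$ and at the two roots of
\[
\Pi(y)=y^2-\frac{1-\sigma^2}2\,y-\frac{w(1-\sigma)^2+(1+\sigma)^2}4.
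\]
Each root moves according to $\d y/Y=-\d\sigma/\Pi'(y)$. Let $\sigma$ decrease from $1$ to $-1$. The positive root runs from $1$ to $v$ with $Y>0$. The negative root starts at $(y,Y)=(-1,-2)$, passes through the branch point $-y_0$, and runs back to $-v$ with $Y>0$. Together, the two paths make up the combination $I-2h$.

With $\tau=1+\sigma$, we have
\[
\Pi(\pm v)=\tfrac14\tau(v\mp1)[4v-\tau(v\mp1)].
\]
The sum of $\Omega$ over the two roots follows from the residues at $y=\pm v$ and at infinity:
\[
\sum\Omega=\bigg[1-\sum_\pm\frac{2v(v\pm1)}{(v\mp1)\,\tau\,[4v-\tau(v\mp1)]}\bigg]\d\tau.
\]
We integrate from $\tau=2$ to a small value $\tau_0$, at which the roots lie at distances $\tau_0(v\mp1)/2$ from $\pm v$. We then move the end points to the distances $\delta_\pm$, using $|\Omega|\simeq(v\pm1)^2|\d y|/(2k_0^2|y\mp v|)$. The result is
\[
I-2h=-2+\sum_\pm\frac{(v\pm1)^2}{2k_0^2}\ln\frac{2v(v\mp1)}{(v\pm1)\delta_\pm}=2\Lambda-2.
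\]
Equation (\ref{twoint}) therefore reduces to $K(f-1)=h$.

\subsection{The moments}

At fixed $y\in(1/2,1)$, the variable $\xi$ in Eq.~(\ref{h}) runs from $1$ to $y\sqrt{2/(1-y)}$, and the integrals over $\xi$ are elementary. With $t=\sqrt{2y-1}$, they give
\begin{align*}
\int_1^\infty\!\d\xi\,h&=\int_{1/2}^1\!\d y\,\frac{1-y}{1+y}\artanh t,\\
\int_1^\infty\!\d\xi\,\xi h&=\int_{1/2}^1\!\d y\,\frac{2y(1-y)}{1+y}\artanh t,\\
\int_1^\infty\!\d\xi\,(\xi^3-\xi)h&=\int_{1/2}^1\!\d y\,\big[y^2t-2y(1-y)^2\artanh t\big].
\end{align*}
Using $\int_0^1\d t\,t\,(3+t^2)^{-1}\artanh t=\pi^2/72$, we find the values $\pi^2/18-1/2$, $7/6-\pi^2/9$, and $17/90$, respectively.

\section{Two inequalities for the ground state}
\label{app:ineq}

Equation (\ref{e4}) gives, at fixed $g$,
\[
\partial_n^2\big[n^5(2e^2-e_4)\big]=n^3\big[4(e-\gamma e')^2-2\gamma^2ee''\big].
\]
The ground-state energy is concave in $g$, so the right-hand side is non-negative. The function $n^5(2e^2-e_4)$ and its derivative vanish at $n=0$. Hence $e_4\leqslant2e^2$.

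For the second inequality, differentiate the Bethe equations
\[
L\lambda_j+2\sum_l\arctan\frac{\lambda_j-\lambda_l}g=2\pi I_j
\]
with respect to $g$. This gives $(L+\mathcal A)\,g\partial_g\lambda=\mathcal A\lambda$, where
\[
(\mathcal Ax)_j=\sum_l\frac{2g\,(x_j-x_l)}{g^2+(\lambda_j-\lambda_l)^2}.
\]
The matrix $\mathcal A$ is a graph Laplacian with weights between $0$ and $2/g$. Its eigenvalues therefore lie in $[0,2N/g]$, and
\[
g\partial_gE=\lambda\cdot\mathcal A(L+\mathcal A)^{-1}\lambda\leqslant\frac2{\gamma+2}\,\lambda\cdot\lambda=\frac{4E}{\gamma+2}.
\]
This is the second inequality in Eq.~(\ref{ineq}).

\end{document}
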